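# A short proof of the norm formula for derivatives of exterior powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $m$th derivative of the map $A\mapsto\wedge^kA$ has norm $m!\,p_{k-m}(s_1(A),\dots,s_k(A))$. Bhatia, Grover and Jain proved this by first establishing a multilinear Russo–Dye theorem. We replace that theorem by a one-line factorization of the derivative, after which the only estimate needed is $\|V^*CV\|\le\|V\|^2\|C\|$. The infinite-dimensional case follows by compression. Separately, we give a short proof of the multilinear Russo–Dye theorem that uses neither spectral resolutions nor convex combinations of unitaries.

## 1. Introduction

Let $H$ be a Hilbert space. Let $\wedge^kH\subset H^{\otimes k}$ be the subspace of antisymmetric tensors, on which each permutation of the tensor factors acts by its sign. For an operator $A$ on $H$, let $\wedge^kA$ be the restriction of $A^{\otimes k}$ to $\wedge^kH$. The $m$th derivative of the polynomial map $\wedge^k$ is

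$$
D^m{\wedge^k}(A)(X_1,\dots,X_m)=\text{the coefficient of }t_1\cdots t_m\text{ in }\wedge^k\Big(A+\sum_i t_iX_i\Big).
$$

Its norm is the supremum of the operator norm of this expression over $\|X_1\|,\dots,\|X_m\|\le1$. Write $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values of $A$, and $p_r$ for the $r$th elementary symmetric polynomial, with $p_0=1$.

**Theorem 1.** *For $1\le m\le k\le\dim H$,*

$$
\|D^m{\wedge^k}(A)\|=m!\;p_{k-m}\big(s_1(A),\dots,s_k(A)\big). \tag{1}
$$

### Earlier proofs

Bhatia and Friedland [1] proved the case $m=1$, and Sunder [9] reproved it using positive linear maps. Jain [6] proved (1) for all $m$, working from an expansion of the derivative in terms of minors. (My description of these three proofs follows [2] and [5].)

The simplest proof I know for general $m$ is that of Bhatia, Grover and Jain [2, Theorem 1.1], who also sketch an extension to infinite dimensions. Carvalho and Freitas [3] use the same method for other symmetry classes of tensors. The method rests on the following result [2, Theorem 1.2], a multilinear version of a theorem of Russo and Dye.

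**Theorem 2.** *Let $\mathcal A$ be a unital $C^*$-algebra, such as $B(H)$, and let $K$ be a complex Hilbert space. Suppose that $\Phi:\mathcal A^m\to B(K)$ is multilinear and that $\Phi(X_1,\dots,X_m)\ge0$ whenever all $X_i\ge0$. Then $\|\Phi\|=\|\Phi(I,\dots,I)\|$.*

The proof of Theorem 2 in [2] has four stages:

1. Take spectral resolutions of $m$ unitaries.
2. Use them to show that a $2\times2$ block operator matrix is positive.
3. Apply a characterization of positive block matrices to bound $\Phi$ on unitaries.
4. Write each contraction as an average of unitaries.

In infinite dimensions, two approximation arguments are added.

### What is new

Both theorems are known. The contribution of this note is in the proofs.

- **Section 2 proves Theorem 1 without Theorem 2 or any of its four stages.** They are replaced by the explicit identity (3), which I have not found in the literature. The idea is to compress a single tensor product to $\wedge^kH$, where [2] restricts a symmetrized sum of them. A single product can be factored on sight.
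- **Section 3 deduces the infinite-dimensional case from the matrix case.** It avoids the maximal polar decomposition and the approximation by operators with pure point spectrum that are indicated in [2].
- **Section 4 proves Theorem 2 directly**, with one argument for all dimensions. It is independent of the rest of the note.

The routine first and last steps of Section 2 are old. The reduction to $A\ge0$ is from [1], and the evaluation at $(I,\dots,I)$ is as in [2].

## 2. Proof of Theorem 1 in finite dimensions

**Reduction.** Write $A=U|A|$ with $U$ unitary. Then

$$
\wedge^k\Big(A+\sum_i t_iX_i\Big)=(\wedge^kU)\;\wedge^k\Big(|A|+\sum_i t_iU^*X_i\Big).
$$

The operator $\wedge^kU$ is unitary, and $X\mapsto U^*X$ maps the unit ball onto itself. So we may assume that $A\ge0$.

**Factorization.** Let $Q:\wedge^kH\to H^{\otimes k}$ be the inclusion, so that $\wedge^kB=Q^*B^{\otimes k}Q$ for every $B$. The coefficient of $t_1\cdots t_m$ in $(A+\sum_i t_iX_i)^{\otimes k}$ is a sum of $c=k!/(k-m)!$ terms, one for each placement of $X_1,\dots,X_m$ in distinct tensor positions. Each term has the form

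$$
P^*\big(X_1\otimes\cdots\otimes X_m\otimes A^{\otimes(k-m)}\big)P,
$$

where $P$ permutes the tensor factors. Since $PQ=\pm Q$, all the terms have the same compression to $\wedge^kH$. Thus

$$
D^m{\wedge^k}(A)(X_1,\dots,X_m)=c\,Q^*\big(X_1\otimes\cdots\otimes X_m\otimes A^{\otimes(k-m)}\big)Q. \tag{2}
$$

Put $V=\sqrt c\,\big(I^{\otimes m}\otimes(A^{1/2})^{\otimes(k-m)}\big)Q$. Then (2) reads

$$
\boxed{\,D^m{\wedge^k}(A)(X_1,\dots,X_m)=V^*\big(X_1\otimes\cdots\otimes X_m\otimes I^{\otimes(k-m)}\big)V.\,} \tag{3}
$$

If all $\|X_i\|\le1$, the right side has norm at most $\|V\|^2=\|V^*V\|$, with equality when all $X_i=I$. Hence $\|D^m{\wedge^k}(A)\|=\|V^*V\|$.

**Evaluation.** Taking all $X_i=I$ in (3) gives

$$
V^*V=\frac{d^m}{dt^m}\Big|_{t=0}\wedge^k(A+tI).
$$

Choose an orthonormal basis of $H$ with $Ae_i=s_ie_i$, where $s_i=s_i(A)$. The vectors $e_{i_1}\wedge\cdots\wedge e_{i_k}$ with $i_1<\dots<i_k$ form an orthogonal basis of $\wedge^kH$. In this basis $\wedge^k(A+tI)$ is diagonal, with entries $(s_{i_1}+t)\cdots(s_{i_k}+t)$. So $V^*V$ is diagonal, with entries $m!\,p_{k-m}(s_{i_1},\dots,s_{i_k})$. Since $0\le s_{i_j}\le s_j$, the largest entry is $m!\,p_{k-m}(s_1,\dots,s_k)$. This proves (1). ∎

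**Remarks.**

(a) The right side of (3) has the shape of Stinespring's representation of a completely positive map [8], and it is standard that maps of this shape attain their norm at the identity. No representation theorem is used here, since $V$ is written down explicitly.

(b) The proof works verbatim over the real numbers, where the Russo–Dye principle is false. For example, the nonzero map $X\mapsto X-X^{\mathsf T}$ on real $2\times2$ matrices sends every symmetric positive semidefinite matrix, including $I$, to $0$. So the argument does not contain a disguised proof of Theorem 2.

(c) For the symmetric power $\vee^k$, the same proof applies with $PQ=Q$ and $i_1\le\dots\le i_k$. The largest entry is then $m!\,p_{k-m}(s_1,\dots,s_1)$. This recovers the formula $\|D^m{\vee^k}(A)\|=\frac{k!}{(k-m)!}\|A\|^{k-m}$ of [2].

## 3. Theorem 1 in infinite dimensions

For a bounded operator $A$ on any Hilbert space, the singular values are

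$$
s_j(A)=\sup_{\dim M=j}\ \min_{x\in M,\ \|x\|=1}\|Ax\|. \tag{4}
$$

In infinite dimensions, the min–max principle [4, §4.5] identifies these numbers as follows. They are the eigenvalues of $|A|$ above its essential spectrum, in decreasing order and with multiplicity. If those run out, the remaining terms equal the top of the essential spectrum. This is the convention of [2]. We use only (4).

Let $E$ range over the finite-dimensional subspaces of $H$ with $\dim E\ge k$, and let $B_E$ denote the compression of an operator $B$ to $E$. For $u,v\in\wedge^kE$ we have $\langle B^{\otimes k}u,v\rangle=\langle (B_E)^{\otimes k}u,v\rangle$. Taking $B=A+\sum_i t_iX_i$ and comparing coefficients gives

$$
\big\langle D^m{\wedge^k}(A)(X_1,\dots,X_m)u,v\big\rangle
=\big\langle D^m{\wedge^k}(A_E)\big((X_1)_E,\dots,(X_m)_E\big)u,v\big\rangle .
$$

The spaces $\wedge^kE$ form a directed family with dense union in $\wedge^kH$. The contractions on $E$ are exactly the compressions of contractions on $H$. Taking suprema and applying Section 2, we obtain

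$$
\|D^m{\wedge^k}(A)\|=\sup_E\|D^m{\wedge^k}(A_E)\|=\sup_E\ m!\,p_{k-m}\big(s_1(A_E),\dots,s_k(A_E)\big). \tag{5}
$$

By (4), $s_j(A_E)\le s_j(A)$. Conversely, given $\varepsilon>0$, choose for each $j\le k$ a subspace $M_j$ that attains the supremum in (4) to within $\varepsilon$. Put $E=\sum_{j\le k}(M_j+AM_j)$. Then $A_E=A$ on each $M_j$, so $s_j(A_E)\ge s_j(A)-\varepsilon$ for all $j\le k$.

Since $p_{k-m}$ is continuous and nondecreasing in each variable on $[0,\infty)^k$, the last supremum in (5) equals the right side of (1). ∎

## 4. A direct proof of Theorem 2

We use the Fejér kernel of a contraction. The positivity of such kernels is classical in connection with von Neumann's inequality (see [7, Chapter 2] for this circle of ideas), and we prove the form we need.

Fix an integer $N\ge2$. For $Y\in\mathcal A$ with $\|Y\|\le1$, put $S_0=0$ and $S_j=I+Y+\dots+Y^{j-1}$. Since $S_j-I=YS_{j-1}$,

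$$
S_j+S_j^*-I=S_j^*S_j-S_{j-1}^*Y^*YS_{j-1}\ \ge\ S_j^*S_j-S_{j-1}^*S_{j-1}.
$$

Sum over $j=1,\dots,N$. The right side telescopes to $S_N^*S_N\ge0$. Dividing by $N$ gives

$$
F(Y):=I+\sum_{r=1}^{N-1}\Big(1-\frac rN\Big)\big(Y^r+Y^{*r}\big)\ \ge\ 0 .
$$

Now let $\|X_i\|\le1$. On the torus $|z_1|=\dots=|z_m|=1$, define

$$
G(z)=\Phi\big(F(z_1X_1),\dots,F(z_mX_m)\big)\ \ge\ 0 .
$$

By multilinearity, $G$ is a trigonometric polynomial. Its constant term is $\Phi(I,\dots,I)$, and its coefficient of $z_1\cdots z_m$ is $(1-1/N)^m\,\Phi(X_1,\dots,X_m)$.

Let $u,v\in K$ be unit vectors. Since $G(z)\ge0$, the Cauchy–Schwarz inequality gives $2|\langle G(z)u,v\rangle|\le\langle G(z)u,u\rangle+\langle G(z)v,v\rangle$. Integrating against normalized Lebesgue measure on the torus, we get

$$
\Big(1-\frac1N\Big)^m\big|\langle\Phi(X_1,\dots,X_m)u,v\rangle\big|
\le\int|\langle Gu,v\rangle|
\le\frac12\int\big(\langle Gu,u\rangle+\langle Gv,v\rangle\big)
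\le\|\Phi(I,\dots,I)\| .
$$

Letting $N\to\infty$ gives $\|\Phi\|\le\|\Phi(I,\dots,I)\|$. The reverse inequality follows by taking all $X_i=I$. ∎

## References

1. R. Bhatia and S. Friedland, Variation of Grassman powers and spectra, *Linear Algebra Appl.* 40 (1981), 1–18.
2. R. Bhatia, P. Grover and T. Jain, Derivatives of tensor powers and their norms, arXiv:1102.2414.
3. S. Carvalho and P. J. Freitas, The norm of the $k$-th derivative of the $\chi$-symmetric power of an operator, arXiv:1305.1144.
4. E. B. Davies, *Spectral Theory and Differential Operators*, Cambridge University Press, 1995.
5. P. Grover, Derivatives of multilinear functions of matrices, in *Matrix Information Geometry*, Springer, 2013, 93–109; arXiv:1007.4402.
6. T. Jain, Derivatives for antisymmetric tensor powers and perturbation bounds, *Linear Algebra Appl.* 435 (2011), 1111–1121.
7. V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.
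8. W. F. Stinespring, Positive functions on $C^*$-algebras, *Proc. Amer. Math. Soc.* 6 (1955), 211–216.
9. V. S. Sunder, A noncommutative analogue of $|D(X^k)|=|kX^{k-1}|$, *Linear Algebra Appl.* 44 (1982), 87–95.
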